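\documentclass[11pt]{amsart}
\usepackage{times,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\binf}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rcrit}{R_{\mathrm{crit}}}
\newcommand{\pmax}{P_{\max}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[The union bound and the reliability of the BSC]{The union bound and the
reliability of the binary symmetric channel below the critical rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Barg--McGregor upper bound on the reliability
function of the binary symmetric channel. As a consequence, the random coding
exponent is exact on an interval of rates that ends at the critical rate. The
proof covers every crossover probability and uses no numerical verification.
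Its main step is an entropy inequality: if the maximal error probability of a
code has a larger exponent than the reliability at the critical rate, then the
union bound for that code is correct up to a polynomial factor.
\end{abstract}

\maketitle

\section{Introduction}

Let $P_e(n,R,p)$ be the least average error probability of a binary code of
length $n$ with at least $2^{nR}$ words, used on a binary symmetric channel
(BSC) with crossover probability $0<p<1/2$. The reliability function of the
channel is
\[
E(R,p)=\limsup_{n\to\infty}\frac1n\log\frac1{P_e(n,R,p)},
\]
with $E(0,p)$ understood as the limit for $R\to0$. Above the critical rate this
function was found by Elias \cite{eli55}. Barg and McGregor \cite{bm} proved an
upper bound at lower rates which, for $p\ge0.046$, meets the random coding
bound and so determines $E(R,p)$ on a further interval. Burnashev \cite{bur15}
extended these conclusions to all $p$. We give a simpler proof of the results
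in this extended form.

\subsection{Notation and earlier results}\label{sec:notation}
Logarithms are to base 2, $h$ is the binary entropy, and $D(\cdot\|\cdot)$ is
the binary divergence. The Hamming weight of $z\in\binf^n$ is $|z|$. Put
$W_\omega(z)=\omega^{|z|}(1-\omega)^{n-|z|}$, so that the channel is
$W(y|x)=W_p(x+y)$. Let
\[
u=2\sqrt{p(1-p)},\quad A(\delta)=\delta\log u,\quad
\rho=\frac{\sqrt p}{\sqrt p+\sqrt{1-p}},\quad
\delta_1=2\rho(1-\rho)=\frac u{1+u}.
\]
The critical rate is $\rcrit=1-h(\rho)$. The random coding bound \cite{gal68}
states that $E(R,p)\ge E_0(R,p)$, where
\begin{equation}\label{eq:E0}
E_0(R,p)=1-R-\log(1+u)=D(\rho\|p)+\rcrit-R .
\end{equation}
We will also use the identity
\begin{equation}\label{eq:id}
h(\delta)+A(\delta)=\log(1+u)-D(\delta\|\delta_1).
\end{equation}

For a code $C$ of size $M$ with a decoder $\hat x:\binf^n\to C$, we write $P_e$
and $\pmax$ for the average and the maximum, over $x\in C$, of the error
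probability when $x$ is sent. Let $B_w$ be the average number of codewords at
distance $w$ from a codeword. The union bound for maximum likelihood decoding is
\[
P_e\le U(C):=\sum_{w\ge1}B_wu^w .
\]
The linear programming bound \cite{mrrw} on the relative distance is the
decreasing function
\[
\bar\delta(R)=\min_{\substack{0\le\tau\le\alpha\le1/2\\ h(\alpha)-h(\tau)=1-R}}
G(\alpha,\tau),\qquad
G(\alpha,\tau)=2\,\frac{\alpha(1-\alpha)-\tau(1-\tau)}{1+2\sqrt{\tau(1-\tau)}} .
\]
Define $R_1$ by $\bar\delta(R_1)=\delta_1$. It is known that $R_1<\rcrit$ for
every $p$ (see, e.g., \cite{bur15}).

\medskip
{\sc The results of \cite{bm}.} The main result, \cite[Theorem 7]{bm}, bounds
$E(R,p)$ above by
\begin{equation}\label{eq:bm}
1-R-h(\bar\delta(R))-A(\bar\delta(R))
\end{equation}
up to a rate $R_0^\ast$. At that rate a second expression, which accounts for
overlaps between error events, overtakes (\ref{eq:bm}) and replaces it. A
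numerical comparison of $R_0^\ast$ with $R_1$ and the straight-line principle
of \cite{sgb} then give $E(R,p)=E_0(R,p)$ on $[R_1,\rcrit]$ for $p\ge0.046$
\cite[Theorem 17]{bm}. The proof starts from Litsyn's estimate of the distance
distribution \cite{lit99}, which rests on the exponent of the Hahn polynomials.
Overlaps are handled by random pruning and a recursion over distances,
following \cite{bur00}.

\medskip
{\sc The results of Burnashev.} In \cite{bur06,bur07} Burnashev controlled the
overlaps by the Johnson bound and a ``cleaning'' procedure. In \cite{bur15} he
corrected and simplified that argument and reached all $p$. This is the
simplest earlier proof that we know. It uses Litsyn's estimate, an explicit
evaluation of the Hahn exponent, and a case analysis of how often channel
outputs are covered by pairs of codewords at each distance.

The proof below estimates no overlaps and needs neither the Hahn exponent nor
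the straight-line principle. Apart from textbook material, it uses only two
classical properties of Hahn polynomials, stated in Section~\ref{sec:lp}, which
already underlie the bound $\bar\delta$.

\section{The Bound}

\subsection{Statement of the results}

\begin{theorem}\label{thm:main}
Let $0<p<1/2$, $0<R\le\rcrit$ and $\bar\delta(R)\le\delta\le1/2$. Then
\[
E(R,p)\le 1-R-h(\delta)-A(\delta).
\]
\end{theorem}

Thus (\ref{eq:bm}) is valid at every rate up to $\rcrit$, beyond which the
exact value of $E(R,p)$ is classical, and the second expression of \cite{bm} is
not needed. The case $R=0$ follows by passing to the limit. We deduce
Theorem~\ref{thm:main} from two statements about $U(C)$.

\begin{theorem}\label{thm:union}
There is a constant $c=c(p)$ such that, for every code $C\subseteq\binf^n$ with
at least two words and every decoder,
\[
\frac1n\log\frac1{\pmax}\le D(\rho\|p)+c\,\sqrt{\frac{nP_e}{U(C)}}\,.
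\]
\end{theorem}

\begin{theorem}\label{thm:lp}
Let $0<R<1$ and $\bar\delta(R)\le\delta\le1/2$. Every code $C\subseteq\binf^n$
of size $M\ge2^{nR-1}$ satisfies
\[
U(C)\ge2^{-n(1-R-h(\delta)-A(\delta))-o(n)} .
\]
\end{theorem}

To our knowledge Theorem~\ref{thm:union} is new. Theorem~\ref{thm:lp} is known
in substance from \cite{lit99,bm,bur15} and is a form of the linear programming
bound on the probability of undetected error (see also \cite{ab99,bur19}). We
include a short proof of it.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $E^\ast=1-R-h(\delta)-A(\delta)$. By (\ref{eq:id}) and (\ref{eq:E0}),
\[
E^\ast\ge E_0(R,p)\ge D(\rho\|p).
\]
Suppose that $E(R,p)>E^\ast+\epsilon$ with $\epsilon>0$. From an optimal code
discard the words whose error probability exceeds $2P_e$, and reassign their
decoding regions arbitrarily. This gives arbitrarily long codes with
$M\ge2^{nR-1}$ and $P_e\le\pmax\le2^{-n(E^\ast+\epsilon)}$. For these codes
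$nP_e/U(C)\to0$ by Theorem~\ref{thm:lp}. Theorem~\ref{thm:union} then gives
$E^\ast+\epsilon\le D(\rho\|p)$, a contradiction.
\end{proof}

\subsection{Outline of the argument}
For Theorem~\ref{thm:union} we tilt the joint law of the input and the output
so that the decoder always errs. The divergence of this law from the true
channel is then at least $\log(1/\pmax)$. On the other hand, each coordinate
contributes at most $D(\rho\|p)$ to the divergence, plus a multiple of the
probability that flipping that coordinate corrects the error. This probability
is small when $U(C)$ is much larger than $P_e$.

Changes of measure are standard in sphere-packing arguments \cite{sgb}. Our
tilt comes from the sum $\sum_y(\sum_x\sqrt{W(y|x)})^2$ of the random coding
bound \cite{gal68}, with the decoded word deleted. The passage to single
coordinates is Han's inequality \cite{han78}. The boundaries of decoding
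regions were studied by isoperimetric methods, for a different purpose, by
Tillich and Z\'emor \cite{tz00}.

For Theorem~\ref{thm:lp} we take a polynomial of the kind used in \cite{mrrw}
and lift it to $\binf^n$ by Rodemich's averaging \cite{del94}. We never
evaluate it. Since its zeros are real, its logarithm is concave and can be
bounded by a tangent. Burnashev obtained a corresponding convexity property
from the explicit exponent; see \cite[Proposition 1]{bur06}.

\subsection{A proof of Theorem \ref{thm:union}}
The base of the logarithm affects only $c$, so in this subsection entropies and
divergences are in nats. Put
\[
a(x,y)=\sqrt{W(y|x)}\;\mathbf 1\{\hat x(y)\ne x\},\qquad
s(y)=\sum_{x\in C}a(x,y),\qquad Z=\sum_ys(y)^2 .
\]
Then $s(y)>0$ and $\sum_{x,y}a(x,y)^2=MP_e$.

We first compare $Z$ with $U(C)$. For two codewords at distance $w$,
\[
\sum_y\min\{W(y|x),W(y|x')\}\ge\binom w{\lceil w/2\rceil}
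p^{\lceil w/2\rceil}(1-p)^{\lfloor w/2\rfloor}\ge\frac{\sqrt p}{n+1}\,u^w .
\]
The minimum is at most $a(x,y)a(x',y)$ if neither word is $\hat x(y)$, and at
most $a(x,y)^2$ if $x'=\hat x(y)$. For fixed $y$, its sum over ordered pairs
$x\ne x'$ is therefore at most $2s(y)^2$. Hence
\begin{equation}\label{eq:Z}
Z\ge\frac{\sqrt p}{2(n+1)}\,M\,U(C).
\end{equation}

Now let $(X,Y)$ have the law
\[
\PP(X=x,\,Y=y)=a(x,y)s(y)/Z .
\]
Write $Y_{-i}$ for $Y$ with its $i$th bit deleted and $Y\oplus i$ for $Y$ with
that bit flipped. Let $\pi_i=\PP(Y_i\ne X_i\mid X,Y_{-i})$. Given $X=x$, the
word $Y$ lies in a set of $W(\cdot|x)$-measure at most $\pmax$. Jensen's
inequality, followed by Han's inequality
$H(Y|X)\ge\sum_iH(Y_i|X,Y_{-i})$, gives
\begin{equation}\label{eq:han}
\ln\frac1{\pmax}\le\E\ln\frac{\PP(Y|X)}{W(Y|X)}\le\sum_{i=1}^n\E\,D(\pi_i\|p).
\end{equation}

\begin{lemma}\label{lem:bit}
For every $i$,
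\[
\E\,D(\pi_i\|p)\le D(\rho\|p)+\ln(e/p)\;\PP\big(\hat x(Y\oplus i)=X\big).
\]
\end{lemma}

\begin{proof}
Put $\bar\rho=1-\rho$, $\theta=1-2\rho$ and $\ell=\ln(\bar\rho/\rho)$, so that
$2\le\ell/\theta\le1/\rho$. Since $(1-p)/p=(\bar\rho/\rho)^2$, the usual
$\chi^2$ bound on the divergence gives, for all $\pi\in[0,1]$,
\begin{equation}\label{eq:chi}
D(\pi\|p)-D(\rho\|p)=\ell(\pi-\rho)+D(\pi\|\rho)
\le\ell(\pi-\rho)+\frac{(\pi-\rho)^2}{\rho\bar\rho}.
\end{equation}

Fix a value of $Y_{-i}$. Let $y^0,y^1$ be its completions with $i$th bit $0$
and $1$, and put $s_j=s(y^j)$. Give each codeword $x$ the mass
$a(x,y^0)s_0+a(x,y^1)s_1$, which is proportional to its conditional
probability. Call $x$ \emph{special} if it is $\hat x(y^0)$ or $\hat x(y^1)$,
and \emph{ordinary} otherwise. Since $\hat x(Y)\ne X$ always, the event in the
lemma is that $X$ is special. The special words have total mass
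\[
\beta=\epsilon_0s_0+\epsilon_1s_1,\qquad\text{where }
\epsilon_j=a(\hat x(y^{1-j}),y^j).
\]
For them we use $D(\pi_i\|p)\le\ln(1/p)$. It remains to show that the sum
$\Sigma$ of $D(\pi_i\|p)-D(\rho\|p)$ over the ordinary words, weighted by their
masses, is at most $\beta$. We may assume that ordinary words exist.

For an ordinary $x$, the numbers $a(x,y^{x_i})$ and $a(x,y^{1-x_i})$ are in the
ratio $\bar\rho:\rho$. Let $b_j$ be the sum of $a(x,y^0)+a(x,y^1)$ over the
ordinary words with $x_i=j$. Then
\begin{equation}\label{eq:s}
s_j=\bar\rho\,b_j+\rho\,b_{1-j}+\epsilon_j\qquad(j=0,1).
\end{equation}
The ordinary words with $x_i=j$ have total mass $b_jr_j$, where
$r_j=\bar\rho s_j+\rho s_{1-j}$. For each of them $\pi_i=\rho s_{1-j}/r_j$,
that is, $\pi_i-\rho=\rho\bar\rho\,(s_{1-j}-s_j)/r_j$. With $\Delta=s_0-s_1$,
inequality (\ref{eq:chi}) yields
\[
\Sigma\le\rho\bar\rho\,\Big[\Delta^2\Big(\frac{b_0}{r_0}+\frac{b_1}{r_1}\Big)
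-\ell\,\Delta\,(b_0-b_1)\Big].
\]
By (\ref{eq:s}), $r_0\ge b_0-\eta$ and $r_1\ge b_1+\eta$, where
$\eta=\delta_1(b_0-b_1)$. Hence
\[
\frac{b_0}{r_0}+\frac{b_1}{r_1}\le
2+\eta\Big(\frac1{b_0-\eta}-\frac1{b_1+\eta}\Big)\le2\le\frac\ell\theta,
\]
because $(b_0-\eta)-(b_1+\eta)=(1-2\delta_1)(b_0-b_1)$ has the sign of $\eta$.
Also $\Delta-\theta(b_0-b_1)=\epsilon_0-\epsilon_1$ by (\ref{eq:s}). Therefore
\[
\Sigma\le\frac{\rho\bar\rho\,\ell}{\theta}\,(s_0-s_1)(\epsilon_0-\epsilon_1)
\le\beta. \qedhere
\]
\end{proof}

By the Cauchy--Schwarz inequality,
\[
\PP\big(\hat x(Y\oplus i)=X\big)=\frac1Z\sum_ys(y)\,a(\hat x(y\oplus i),y)
\le\sqrt{\frac{MP_e}Z}\,.
\]
Together with (\ref{eq:han}), Lemma~\ref{lem:bit} and (\ref{eq:Z}), this proves
Theorem~\ref{thm:union}. \qed

\subsection{A proof of Theorem \ref{thm:lp}}\label{sec:lp}
Let $J\subset\binf^n$ be the set of words of weight $m<n/2$. Let
$\mu(j)=\binom mj\binom{n-m}j/\binom nm$ be the probability that two random
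words of $J$ are at distance $2j$. The Hahn polynomials $Q_0,\dots,Q_m$ are the
orthonormal polynomials for $\mu$, with $Q_i(0)>0$. We use the following facts.
\begin{itemize}
\item[(H1)] The kernel $Q_i(|x+x'|/2)$ is positive semidefinite on $J$, and
$Q_i(0)^2=\binom ni-\binom n{i-1}$ \cite{del73}.
\item[(H2)] If $m/n\to\alpha$ and $k/n\to\tau$ with $0<\tau<\alpha<1/2$, then
the smallest zero $\xi$ of $Q_k$ satisfies $\limsup2\xi/n\le G(\alpha,\tau)$
\cite[(B.21)]{mrrw}.
\end{itemize}
A function $\Phi$ on $\binf^n$ is called positive definite if the kernel
$\Phi(x+x')$ is positive semidefinite, or equivalently if its Fourier
coefficients are nonnegative. By continuity in $\delta$, it suffices to prove
the theorem for $\delta>\bar\delta(R)$, which we now assume.

\begin{lemma}\label{lem:phi}
For large $n$ there are a positive definite function $\Phi$ on $\binf^n$ and
numbers $\omega\in(0,1/2]$ and $K=n^{O(1)}$ such that
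\begin{itemize}
\item[(i)] $\sum_z\Phi(z)=1$ and $\Phi(0)\le M2^{-n-1}$;
\item[(ii)] $\Phi(z)\le0$ for $|z|>\delta n$;
\item[(iii)] $\Phi\le KW_\omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Perturbing a minimizer in the definition of $\bar\delta(R)$, choose
$0<\tau<\alpha<1/2$ with $h(\tau)-h(\alpha)<R-1$ and $G(\alpha,\tau)<\delta$.
Take $m=\lfloor\alpha n\rfloor$, $k=\lfloor\tau n\rfloor$ and
$N=\lceil\xi\rceil$. Then $1\le N\le m$, and $2N\le\delta n$ by (H2). Put
\[
g(t)=\frac{\gamma\,Q_k(t)}{\xi-t},\qquad
F(t)=(\xi+1-t)\,g(t)^2=g(t)^2+\gamma\,g(t)Q_k(t),
\]
where $\gamma>0$ is chosen so that $\sum_j\mu(j)g(j)^2=1$, and define
\[
\Phi(z)=\frac{|J\cap(J+z)|}{|J|^2}\,F(|z|/2).
\]
By the Christoffel--Darboux formula, $g$ is a positive multiple of
$\sum_{i<k}Q_i(\xi)Q_i$, and $Q_i(\xi)>0$ by the interlacing of zeros. So
$F(|x+x'|/2)$ is positive semidefinite on $J$, by (H1) and the Schur product
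theorem. The kernel $|J|^2\Phi(x+x')$ is the sum of the copies of this kernel
on the $2^n$ translates of $J$. Thus $\Phi$ is positive definite.

By orthogonality, $\sum_z\Phi(z)=\sum_j\mu(j)F(j)=1$. By Cauchy--Schwarz,
$g(0)^2\le\sum_{i<k}Q_i(0)^2=\binom n{k-1}$. Hence
$\Phi(0)\le n\binom n{k-1}/\binom nm$, which gives (i). Further, $\Phi(z)\le0$
unless $|z|=2j$ for an integer $j\le N$, which gives (ii).

For (iii), let $\xi'$ be the second zero of $Q_k$. The polynomial
$Q_k(t)^2/((t-\xi)(t-\xi'))$ has $\mu$-mean zero and does not vanish on the
whole support of $\mu$. It is therefore negative at some integer, which must
lie in $(\xi,\xi')$. So all the zeros of $g$ are real and exceed $N$, and
$\log g$ is concave on $[0,N]$. It follows that
\[
\psi(j)=2\log\frac{g(j)}{|J|}+2j+(n-2j)\,h\Big(\frac{m-j}{n-2j}\Big),
\qquad j=0,\dots,N,
\]
is a concave sequence, since $(v,t)\mapsto t\,h(v/t)$ is concave. Extend $\psi$
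to $[0,N]$ by linear interpolation. For $|z|=2j\le2N$ we have
$|J\cap(J+z)|=\binom{2j}j\binom{n-2j}{m-j}$, so the entropy estimates for
binomial coefficients give
\[
\Phi(z)\le n2^{\psi(j)},\qquad
\binom n{2j}2^{\psi(j)}\le(n+1)^2\mu(j)g(j)^2\le(n+1)^2 .
\]
Hence $\psi(t)+nh(2t/n)\le O(\log n)$ at the integers of $[0,N]$. The same
holds between them, because the second term varies by $O(\log n)$ on a unit
interval.

Let $\psi(t)+nh(2t/n)$ attain its maximum on $[0,N]$ at $t=\omega n/2$. Here
$\omega>0$ since $h'(0)=+\infty$. Replace $nh(2t/n)$ by its tangent at this
point, which is $-\log(\omega^{2t}(1-\omega)^{n-2t})$. The resulting function
is concave and has the same value and one-sided derivatives there, so it has
the same maximum. Thus $2^{\psi(j)}\le n^{O(1)}\omega^{2j}(1-\omega)^{n-2j}$,
and (iii) follows.
\end{proof}

We claim that some positive definite function satisfying (i) also satisfies
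\begin{equation}\label{eq:maj}
\Phi(z)\le K\,2^{-n(h(\delta)+A(\delta))}\,u^{|z|}\qquad\text{for all }z.
\end{equation}
If $\omega\ge\delta_1$, the function of the lemma does. Indeed,
$W_\omega(z)u^{-|z|}$ is then nondecreasing in $|z|$, so for $|z|\le\delta n$
it is at most
\[
\big(\omega^\delta(1-\omega)^{1-\delta}u^{-\delta}\big)^n
\le2^{-n(h(\delta)+A(\delta))},
\]
while for $|z|>\delta n$ we have (ii).

If $\omega<\delta_1$, choose $\nu\in(0,1/2)$ with
$W_\omega*W_\nu=W_{\delta_1}$, and replace $\Phi$ by the convolution
$\Phi*W_\nu$. This multiplies the Fourier coefficients by numbers in $[0,1]$
and keeps the total sum, so it preserves positive definiteness and (i). The new
function is at most $KW_{\delta_1}(z)=Ku^{|z|}(1+u)^{-n}$, and (\ref{eq:maj})
follows from (\ref{eq:id}).

Finally, expand $\Phi$ in characters and keep only the trivial one. With (i)
and (\ref{eq:maj}) this gives
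\[
\frac M{2^n}\le\frac1M\sum_{x,x'\in C}\Phi(x+x')
\le\frac M{2^{n+1}}+K\,2^{-n(h(\delta)+A(\delta))}\,U(C),
\]
which proves Theorem~\ref{thm:lp}. \qed

\section{The exact value of the reliability}

\begin{theorem}\label{thm:tight}
For every $0<p<1/2$ and $R_1\le R\le\rcrit$,
\[
E(R,p)=E_0(R,p)=1-R-\log\big(1+2\sqrt{p(1-p)}\,\big).
\]
\end{theorem}

\begin{proof}
For these rates $\bar\delta(R)\le\delta_1$, so Theorem~\ref{thm:main} applies
with $\delta=\delta_1$. By (\ref{eq:id}) it gives $E(R,p)\le E_0(R,p)$. The
reverse inequality is the random coding bound.
\end{proof}

\noindent{\bf Example.} For $p=0.01$, the argument of \cite{bm} gives the bound
(\ref{eq:bm}) up to $R_0^\ast\approx0.388$. Theorem~\ref{thm:main} gives it up
to $\rcrit\approx0.559$, and Theorem~\ref{thm:tight} determines $E(R,p)$ from
$R_1\approx0.537$ on, in agreement with \cite{bur15}.

\section{Codes with a known distance distribution}

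The proofs above are complete without this section, which concerns individual
codes. Theorem~\ref{thm:union} shows that, under maximum likelihood decoding,
\[
\pmax\le2^{-nD(\rho\|p)-1}\quad\Longrightarrow\quad
\frac{U(C)}{c^2n^3}\le P_e\le U(C).
\]
For a linear code decoded by coset leaders, $\pmax=P_e$. Thus the weight
enumerator of any linear code with error exponent above $D(\rho\|p)$ determines
its error probability up to a polynomial factor.

In our argument Theorem~\ref{thm:union} takes the place of the overlap estimate
\cite[Theorem 6]{bm}. That estimate can also be informative for codes with
exponent below $D(\rho\|p)$. We therefore record a finite-length counterpart of
it for $\pmax$, in which the recursion of \cite{bur00,bm} becomes a single
choice of a least distance.

For words $x,x'$ at distance $w\ge1$, let $T(x,x')$ be the set of outputs that
differ from $x$ in $\lfloor w/2\rfloor+1$ of the positions where $x$ and $x'$
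disagree, and in $\lfloor p(n-w)\rfloor$ of the others. These outputs are
closer to $x'$ than to $x$. Suppose that $x$ is sent, and let
$\sigma_w=u^w2^{-o(n)}$ be the probability of $T(x,x')$. Let $\kappa_{v,l}$ be
the largest conditional probability of $T(x,x'')$ given $T(x,x')$, over words
$x',x''$ at distance $v$ from $x$ and at least $l$ from each other. Put
$\kappa_{v,l}=0$ if there are no such words, and read $\sigma_l/0$ as $+\infty$.

\begin{proposition}
Let $C$ have minimum distance $d$, and let $d\le w\le n$. Under maximum
likelihood decoding, $\pmax\ge\Theta/2$, where
\[
\Theta=\min\Big\{B_w\sigma_w,\ \frac1{2n}\min_{d\le l\le v\le w}
\frac{\sigma_l}{\kappa_{v,l}}\Big\}.
\]
\end{proposition}

\begin{proof}
Assume $\Theta>0$. Let $v\ge d$ be the least distance at which some codeword
$x$ has at least $\Theta/\sigma_v$ neighbors. Then $v\le w$. Select
$\lceil\Theta/\sigma_v\rceil$ of these neighbors, and let $x'$ be one of them.
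There are fewer than $\Theta/\sigma_v$ other selected words. By the minimality
of $v$, fewer than $\Theta/\sigma_l$ of them lie at distance $l$ from $x'$, for
each $l<v$. Given $T(x,x')$, the probability that the output also lies in
$T(x,x'')$ for another selected $x''$ is therefore at most
$\sum_{l=d}^v\Theta\kappa_{v,l}/\sigma_l\le1/2$. Summing over $x'$, we find
that the error probability of $x$ is at least $\Theta/2$.
\end{proof}

The two terms of $\Theta$ correspond to the two terms of \cite[Theorem 6]{bm}.
The statement there differs in two respects. It is made for the average error
probability, and it keeps only $v=w$, on the strength of a numerically checked
monotonicity of the overlap exponent. We neither use nor prove it in that form.

\bigskip
{\em Postscript.} The distance bound $\bar\delta$ has recently been improved
\cite{oai26,ag26}; see also \cite{bar26}. We have not tried to carry these
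improvements over to $U(C)$. Any strengthening of Theorem~\ref{thm:lp} would
pass to $E(R,p)$ for $R\le\rcrit$ through Theorem~\ref{thm:union}.

\begin{thebibliography}{99}
\footnotesize

\bibitem{ag26}
O.~Alrabiah and V.~Guruswami, \emph{Binary code rate bounds via
classical--quantum channels}, arXiv:2608.09347, 2026.

\bibitem{ab99}
A.~Ashikhmin and A.~Barg, \emph{Binomial moments of the distance distribution:
Bounds and applications}, IEEE Trans. Inform. Theory \textbf{45} (1999), no.~2,
438--452.

\bibitem{bar26}
A.~Barg, \emph{Comments on the recent improvements of the MRRW bounds},
arXiv:2609.01860, 2026.

\bibitem{bm}
A.~Barg and A.~McGregor, \emph{Distance distribution of binary codes and the
error probability of decoding}, arXiv:cs/0407011, 2004.

\bibitem{bur00}
M.~V. Burnashev, \emph{On the relation between the code spectrum and the
decoding error probability}, Probl. Inform. Transm. \textbf{36} (2000), no.~4,
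285--304.

\bibitem{bur06}
M.~V. Burnashev, \emph{Code spectrum and reliability function: Binary symmetric
channel}, arXiv:cs/0612032, 2006.

\bibitem{bur07}
M.~V. Burnashev, \emph{Addendum to the paper ``Code spectrum and the
reliability function: Binary symmetric channel''}, Probl. Inform. Transm.
\textbf{43} (2007), no.~1, 23--25.

\bibitem{bur15}
M.~V. Burnashev, \emph{On reliability function of BSC: Expanding the region,
where it is known exactly}, Probl. Inform. Transm. \textbf{51} (2015), no.~4;
arXiv:1603.04564.

\bibitem{bur19}
M.~V. Burnashev, \emph{On lower bounds on the spectrum of a binary code},
Probl. Inform. Transm. \textbf{55} (2019), no.~4, 366--375.

\bibitem{del73}
P.~Delsarte, \emph{An algebraic approach to the association schemes of coding
theory}, Philips Res. Rep. Suppl. \textbf{10} (1973).

\bibitem{del94}
P.~Delsarte, \emph{Application and generalization of a theorem by Rodemich},
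Philips Research Laboratory report, 1994.

\bibitem{eli55}
P.~Elias, \emph{Coding for noisy channels}, IRE Conv. Rec., March 1955, 37--46.

\bibitem{gal68}
R.~G. Gallager, \emph{Information theory and reliable communication}, Wiley,
New York, 1968.

\bibitem{han78}
T.~S. Han, \emph{Nonnegative entropy measures of multivariate symmetric
correlations}, Inform. and Control \textbf{36} (1978), 133--156.

\bibitem{lit99}
S.~Litsyn, \emph{New upper bounds on error exponents}, IEEE Trans. Inform.
Theory \textbf{45} (1999), no.~2, 385--398.

\bibitem{mrrw}
R.~J. McEliece, E.~R. Rodemich, H.~Rumsey, and L.~R. Welch, \emph{New upper
bounds on the rate of a code via the Delsarte--MacWilliams inequalities}, IEEE
Trans. Inform. Theory \textbf{23} (1977), no.~2, 157--166.

\bibitem{oai26}
OpenAI, \emph{Improved bounds for binary and spherical codes}, Chapter 2 of Ten
Advances in Mathematics and Theoretical Computer Science, 2026.

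\bibitem{sgb}
C.~E. Shannon, R.~G. Gallager, and E.~R. Berlekamp, \emph{Lower bounds to error
probability for coding on discrete memoryless channels, I, II}, Inform. and
Control \textbf{10} (1967), 65--103, 522--552.

\bibitem{tz00}
J.-P. Tillich and G.~Z\'emor, \emph{Discrete isoperimetric inequalities and the
probability of a decoding error}, Combin. Probab. Comput. \textbf{9} (2000),
no.~5, 465--479.

\end{thebibliography}

\end{document}
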